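\documentclass{amsart}
\usepackage{amssymb,mathabx,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\p}{\mathsf p}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Split symplectic homology]{A short proof of transversality and
invariance for split symplectic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

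\begin{abstract}
We give a short proof of the theorems of Diogo and Lisi on the Morse--Bott
split Floer complex of a Liouville domain with prequantization boundary.
Over a fixed holomorphic sphere in the base, Floer's equation is an equation
for one complex function, and a single integral identity gives uniqueness and
regularity of its solutions. The rest reduces to holomorphic spheres in closed
manifolds and to elementary Morse theory. In particular, $\partial^2=0$ and
invariance are proved without gluing, continuation maps or compactness for
Floer cylinders.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Let $\overline W$ be a Liouville domain whose boundary $Y$ is a
prequantization bundle over $\Sigma$, and let $W$ be its completion. Collapsing
the Reeb orbits of $Y$ produces a closed symplectic manifold $(X,\omega)$ with
$\Sigma$ as a divisor. Following ideas of Bourgeois and Oancea \cite{BO},
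Diogo and Lisi \cite{DL1} defined a Morse--Bott complex whose differential counts
\emph{split} Floer cylinders with cascades. These are Floer cylinders in
$\R\times Y$, joined by gradient lines and capped off by holomorphic planes in
$W$. In this paper we reprove their three main theorems, taking from their work
only the set-up and the definitions.

The first theorem needs no monotonicity. Its precise form, with the dimension
formulas, is Proposition \ref{P:cascades}.

\begin{theorem}\label{T1}
There is a co-meagre set $\J^{reg}$ of compatible, cylindrical, Reeb-invariant
almost complex structures on $W$ such that, for $J\in\J^{reg}$ and every
admissible Hamiltonian, all simple split Floer cylinders with cascades are
transverse.
\end{theorem}

It is deduced from the corresponding statement for spheres, whose precise form
is Proposition \ref{P:pearls}.

\begin{theorem}\label{T2}
For $J\in\J^{reg}$, all simple chains of pearls are transverse. These consist of
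spheres in $\Sigma$ and of spheres in $X$ with a contact condition along
$\Sigma$, joined by gradient lines.
\end{theorem}

The third theorem concerns the monotone case.

\begin{theorem}\label{T3}
Suppose that $c_1(TX)=\tau_X[\omega]$ on spherical classes, and that $\Sigma$ is
Poincar\'e dual to $K[\omega]$ with $\tau_X>K>0$. For $J\in\J^{reg}$, the split
differential is a finite count of transverse configurations, and $\partial^2=0$
over $\Z$. The complex is independent of the Hamiltonian and, up to isomorphism,
of $J$. Only the following configurations contribute:
\begin{enumerate}
\item[(0)] gradient lines in $Y$ or in $W$;
\item[(1)] an unpunctured Floer cylinder over a simple sphere in $\Sigma$;
\item[(2)] a Floer cylinder in a fibre, with one puncture capped by a rigid plane
in $W$;
\item[(3)] a Floer cylinder in a fibre, attached to a plane in $W$ whose origin
lies on a descending manifold of the Morse function on $W$.
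\end{enumerate}
\end{theorem}

The constraints in Cases (1)--(3) are listed in Proposition \ref{P:types}.

The proof in \cite{DL1} computes the linearized Floer operator with a Levi-Civita
connection, finds the spectra and Conley--Zehnder indices of its asymptotic
operators, and applies Wendl's automatic transversality theorem \cite{We}. It also
extends the jet transversality of Cieliebak and Mohnke \cite{CM}. For
$\partial^2=0$ and invariance it appeals to gluing and to continuation maps. The
same scheme is adapted in \cite{BKK,JK}. We replace these steps by three
observations.
\begin{itemize}
\item Two Floer cylinders over the same sphere differ by a function $F$, and
$\re\int F^2\,dt$ is monotone along the cylinder. This gives uniqueness and
vertical regularity at once (Lemma \ref{L:key}).
\item Dividing by $z^k$ turns a sphere with contact of order $k$ into a solution of
an ordinary Cauchy--Riemann problem, with no jet condition (Section
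\ref{S:pearls}).
\item The differential is a mapping cone of maps defined by spheres in $\Sigma$
and $X$. Hence $\partial^2=0$ and invariance follow from one lemma about cells
(Lemma \ref{L:cells}).
\end{itemize}

Several ideas are not ours. The projection to chains of pearls, the splitting into
vertical and horizontal problems, the use of two circle actions and the plan of
the index count come from \cite{DL1}. The comparison of Floer and holomorphic
cylinders through an equation for their difference, and the formula for the
differential in Proposition \ref{P:formula}, are due to Diogo and Lisi
\cite[Section 5 and Theorem 9.1]{DL2}; we give new proofs of what we need. The
bundle in the second observation is the logarithmic tangent bundle, used for this
purpose by Farajzadeh-Tehrani \cite{FT}. The reduction to simple chains follows
\cite{MS,BC}, the use of exactness in Lemma \ref{L:limit} is as in \cite{AS}, and
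Lemma \ref{L:cells} is a version of a result of Schwarz \cite{Sc}.

Sections \ref{S:setup}--\ref{S:moduli} give the definitions and solve the vertical
equation. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S:trans}, and
Theorem \ref{T3} in Sections \ref{S:mono} and \ref{S:orient}. The last section also
fixes our sign convention.

\section{Set-up}\label{S:setup}

Let $\dim W=2n$, let $\alpha$ be the contact form on $Y$, and let $R$ be its Reeb
field. We write $\pi_\Sigma$ for the projections of $Y$ and of $\R\times Y$ to
$\Sigma$. After dividing $\alpha$ and the coordinate $r\in\R$ by the minimal Reeb
period, we may assume that this period is $1$.

Let $e^{2\pi(a+ia')}\in\C^*$ act on $\R\times Y$ by translation by $a$ and the
time-$a'$ Reeb flow. Then $\R\times Y$ is the complement of the zero section in a
Hermitian line bundle $E\to\Sigma$, with norm $e^{2\pi r}$. A compatible almost
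complex structure $J_\Sigma$ on $\Sigma$ lifts to a unique $J_Y$ that preserves
$\ker\alpha\cap\ker dr$ and sends $\partial_r$ to $R$. The action and the
projection are holomorphic. If $w$ is a holomorphic curve in $\Sigma$, then $w^*E$
is a holomorphic line bundle, and the holomorphic lifts of $w$ are its nowhere
vanishing holomorphic sections.

Fix a cylindrical end, and write $W=\V\sqcup([r_0,\infty)\times Y)$. Let $\J$ be the
space of compatible almost complex structures on $W$ that agree with some $J_Y$ on
this end. The symplectic cut $X=W\sqcup\Sigma$ adds a point at infinity to each
fibre, so $X\setminus\V$ is a closed disc bundle in $E^*$. On $W$, the form
$\omega$ has a primitive that equals $\chi(r)\alpha$ on the end, with $\chi>0$.
Each $J\in\J$ extends to an $\omega$-compatible structure on $X$. For a sphere $u$
in $X$, put
\[
\ell(u)=u\bullet\Sigma=K\omega(u),\qquad \mu(u)=\langle c_1(TX),u\rangle-\ell(u).
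\]
For a sphere $w$ in $\Sigma$ we have $\ell(w)=\int w^*d\alpha=-\deg w^*E$ and
$\mu(w)=\langle c_1(T\Sigma),w\rangle$.

A \emph{plane} is a holomorphic map $u\colon\C\to W$ asymptotic to a Reeb orbit. By
removal of singularities, this is the same as a holomorphic sphere in $X$ with
$u^{-1}(\Sigma)=\{\infty\}$. Near $\infty$ it is a meromorphic section of
$(\pi_\Sigma u)^*E$, so
\begin{equation}\label{E:plane}
u(z)=z^k\cdot\sigma(z),\qquad k=\ell(u),
\end{equation}
where $\sigma$ is a holomorphic map from a neighbourhood of $\infty$ to $\R\times Y$.
The asymptotic orbit has multiplicity $k$. Its starting point $\ev_+u$ is the
$Y$-component of $\sigma(\infty)$.

We use the following textbook facts \cite[Chapters 2, 3, 5, 6 and Appendix C]{MS}.
\begin{enumerate}[(F1)]
\item Every non-constant holomorphic sphere covers a simple one. Simple spheres with
the same image differ by a M\"obius map. Among finitely many simple spheres with
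distinct images, each has an open dense set of injective points whose images lie on
none of the others.
\item A real linear Cauchy--Riemann operator on a rank $m$ bundle $T\to S^2$ is
Fredholm of index $2m+2c_1(T)$. Its determinant line has a canonical complex
orientation, and its adjoint satisfies unique continuation.
\item (Sard--Smale, Taubes.) If a moduli problem is transverse when $J$ is allowed to
vary, then it is transverse for a co-meagre set of smooth $J$. Any two of these are
joined by a path for which the parametrized problem is transverse.
\item (Gromov.) In a closed symplectic manifold, a sequence of marked
$J_\nu$-holomorphic spheres of bounded area, with $J_\nu\to J$, has a subsequence
converging to a stable map.
\end{enumerate}

\section{The chain complex}

An \emph{admissible Hamiltonian} $H$ on $\R\times Y$ is a function of $r$ with
$X_H=g(r)R$, where $g$ vanishes on a half-line $(-\infty,r_1]$, has $g'>0$ on
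$(r_1,\infty)$, and tends to $\infty$. For each integer $k\ge1$, define $b_k$ by
$g(b_k)=k$. The points of $Y_k=\{b_k\}\times Y$ are the starting points of the
$1$-periodic orbits of multiplicity $k$.

For a Morse--Smale pair $(f,Z)$ with flow $\varphi^l$, let $\A(p)$ and $\D(p)$ be
the ascending and descending manifolds of a critical point $p$. They consist of the
points that converge to $p$ as $l\to-\infty$ and as $l\to+\infty$, respectively. Fix
such pairs on $\Sigma$, $Y$ and $W$, as follows.
\begin{itemize}
\item The Morse index of a critical point $p$ of $f_\Sigma$ is denoted by $M(p)$.
\item The field $Z_Y$ projects to $Z_\Sigma$. Above each $p$, the function $f_Y$ has
two critical points, the fibrewise minimum $\widecheck p$ and maximum $\widehat p$.
Their indices are $M(p)+i(\widetilde p)$, where $i(\widecheck p)=0$ and
$i(\widehat p)=1$.
\item We have $Z_W=\partial_r$ on the end, and $M(x)$ is the index of $x$ for $f_W$.
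The symbols $\A(x)$ and $\D(x)$ refer to the pair $(-f_W,-Z_W)$. Thus
$\dim\A(x)=M(x)$, and the union of the $\A(x)$ is a compact subset of $\V$.
\end{itemize}

\begin{lemma}\label{L:morse}
The projections $\D(\widecheck p)\to\D(p)$ and $\A(\widehat p)\to\A(p)$ are
diffeomorphisms. The manifolds $\D(\widehat p)$ and $\A(\widecheck p)$ are open in
$\pi_\Sigma^{-1}\D(p)$ and $\pi_\Sigma^{-1}\A(p)$, respectively.
\end{lemma}
\begin{proof}
At $\widecheck p$ the flow expands the fibre, so $T\D(\widecheck p)$ projects
isomorphically to $T\D(p)$. The first map is therefore a diffeomorphism near the
critical point, and hence everywhere, since it intertwines the flows. Reverse time
for the second map. The last claim follows by comparing dimensions.
\end{proof}

The group $SC_*$ is freely generated by the critical points $x$ of $f_W$ and by
symbols $\widecheck p_k,\widehat p_k$ with $k\ge1$. Under the hypothesis of Theorem
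\ref{T3}, we have $\mu=\kappa\ell$ on spheres, where $\kappa=(\tau_X-K)/K>0$. The
grading is then
\[
|\widetilde p_k|=M(p)+i(\widetilde p)+1-n+2\kappa k,\qquad |x|=n-M(x).
\]

\section{Split symplectic homology moduli spaces}\label{S:moduli}

\subsection{Cascades and chains of pearls}

Identify $\R\times S^1$ with $\C^*\subset S^2$ by $z=e^{2\pi(s+it)}$. Let
$\Gamma=\{z_j\}$ be a finite subset. A \emph{Floer cylinder} is a map
$\tilde v=(b,v)\colon\R\times S^1\setminus\Gamma\to\R\times Y$ that solves Floer's
equation
\[
\F(\tilde v):=\tilde v_s+J_Y\tilde v_t+g(b)\partial_r=0
\]
and has the following limits in $C^\infty(S^1)$. At $+\infty$ it converges to an
orbit in some $Y_{k_+}$. Each $z_j$ is a \emph{Reeb end}: there $b\to-\infty$, and
$v$ converges to a Reeb orbit of some multiplicity $m_j\ge1$. The end at $-\infty$
is either a Reeb end of multiplicity $k_-\geq 1$, or a \emph{Hamiltonian end}
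converging to an orbit in $Y_{k_-}$. We write $\ev_\pm\tilde v\in Y$ for the starting
points of the limits at $\pm\infty$. The cylinder is \emph{trivial} if it is
independent of $s$.

The projection $w=\pi_\Sigma\tilde v$ is holomorphic. By Stokes' theorem it has
finite area, so it extends to $S^2$, and
\begin{equation}\label{E:balance}
k_+-k_-=\ell(w)+\textstyle\sum_j m_j.
\end{equation}
Near a Reeb end $g(b)=0$, so $\tilde v$ is a holomorphic section of $w^*E$ with a
zero of order $m_j$ or $k_-$.

Two circles act on Floer cylinders. \emph{Reeb rotation} moves $(\ev_-,\ev_+)$ with
velocity $(R,R)$. \emph{Domain rotation}, in the $t$-direction, moves it with
velocity $(k_-R,k_+R)$.

\begin{definition}
A \emph{cascade} (a split Floer cylinder with $N\ge1$ cascades) to $\widetilde p_k$
consists of non-trivial Floer cylinders $\tilde v_1,\dots,\tilde v_N$, lengths
$l_1,\dots,l_{N-1}>0$, and an \emph{augmentation plane} $U_j$, modulo $\Aut(\C)$, for
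each puncture $z_j$. They satisfy
\[
\varphi^{l_i}(\ev_+\tilde v_i)=\ev_-\tilde v_{i+1},\qquad
\ev_+\tilde v_N\in\D(\widetilde p),\qquad U_j(\infty)=\pi_\Sigma\tilde v_i(z_j),
\]
where in the last condition $\tilde v_i$ is the cylinder containing $z_j$.
Multiplicities match at every junction, and $\tilde v_2,\dots,\tilde v_N$ have
Hamiltonian ends at $-\infty$. There are two possibilities for $\tilde v_1$.
\begin{itemize}
\item In a cascade \emph{from $\widetilde q_{k_-}$}, it has a Hamiltonian end in
$Y_{k_-}$, and $\ev_-\tilde v_1\in\A(\widetilde q)$.
\item In a cascade \emph{from $x$}, it has a Reeb end at $-\infty$, and there is one
more plane $u_0$, with $u_0(0)\in\A(x)$ and $\ev_+u_0=\ev_-\tilde v_1$.
\end{itemize}
A cascade with $N=0$ is a gradient line in some $Y_k$ or in $W$.
\end{definition}

The coefficient of a generator $y'$ in $\partial y$, for $|y|-|y'|=1$, is the signed
count of all cascades from $y'$ to $y$. They are counted modulo the translations of
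the domains of the $\tilde v_i$ and of $u_0$, or of the gradient line if $N=0$.

\begin{definition}
A \emph{chain of pearls from $q$ to $p$} consists of holomorphic spheres
$w_1,\dots,w_N$ in $\Sigma$, possibly constant, and lengths $l_i\ge0$, with
\[
w_1(0)\in\A(q),\qquad \varphi^{l_i}(w_i(\infty))=w_{i+1}(0),\qquad
w_N(\infty)\in\D(p).
\]
A chain \emph{from $x$} begins instead with a plane $w_0=u_0$ such that
$u_0(0)\in\A(x)$, and here $N=0$ is allowed. A chain may be \emph{augmented} by
distinct marked points $z_j\ne0,\infty$ on its spheres $w_i$, $i\ge1$, together with
planes $U_j$ modulo $\Aut(\C)$ such that $U_j(\infty)=w_i(z_j)$.

A chain is \emph{simple} if its non-constant spheres are simple with distinct images,
and its planes are simple, have distinct images and meet $\V$.
\end{definition}

A cascade projects to a chain, with $l_0=0$ if it starts at $x$. It is \emph{simple} if
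this chain is. The simple cascades of \cite{DL1} satisfy further open conditions on
their constant spheres, which we will not need.

Let $\mu$ be the sum of $\mu(\cdot)$ over all spheres and planes in a chain. The
\emph{index} of a chain from $q$, respectively from $x$, is
\begin{equation}\label{E:I}
I=M(p)-M(q)+2\mu-2,\qquad\text{respectively}\qquad I=M(p)+M(x)-2n+2\mu.
\end{equation}
In the monotone case, \eqref{E:balance} shows that the ends of a cascade satisfy
\begin{equation}\label{E:degree}
|\widetilde p_{k_+}|-|\widetilde q_{k_-}|=I+2+i(\widetilde p)-i(\widetilde q),
\qquad |\widetilde p_k|-|x|=I+1+i(\widetilde p).
\end{equation}

\subsection{Floer cylinders over a given sphere}

We always write a complex function as $F=f+i\theta$. Since the $\C^*$-action is
holomorphic,
\begin{equation}\label{E:gauge}
\F(e^{2\pi F}\tilde v)=e^{2\pi F}\F(\tilde v)
+\big(F_s+iF_t+g(b+f)-g(b)\big)\partial_r ,
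\end{equation}
where $i\partial_r=R$. Suppose that $F_s+iF_t=\Xi$ is real. Then $f_s=\theta_t+\Xi$
and $\theta_s=-f_t$, so
\begin{equation}\label{E:identity}
\frac d{ds}\int_{S^1}(f^2-\theta^2)\,dt=2\int_{S^1}\big((f\theta)_t+f\,\Xi\big)\,dt
=2\int_{S^1}f\,\Xi\,dt .
\end{equation}

\begin{lemma}\label{L:key}
Let $a\ge0$, and let $F$ solve $F_s+iF_t+af=0$ on $\R\times S^1$. Suppose that $F$
converges uniformly to constants $f_\pm+i\theta_\pm$ at $\pm\infty$, with $f_-=0$.
Then $F$ is an imaginary constant.
\end{lemma}
\begin{proof}
Subtract $i\theta_+$ from $F$. Integrating \eqref{E:identity} gives
$f_+^2+\theta_-^2=-2\iint af^2$. Hence $af=0$, and $F$ is bounded and holomorphic.
\end{proof}

\begin{proposition}\label{P:lift}
Fix a holomorphic sphere $w$ in $\Sigma$, a finite set $\Gamma$, and positive integers
$m_j,k_\pm$ satisfying \eqref{E:balance}. Consider the Floer cylinders with these data.
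\begin{enumerate}[(a)]
\item Those with a Hamiltonian end at $-\infty$ form exactly one orbit of Reeb
rotation. They are trivial if $k_+=k_-$.
\item If $k_+=k_-$, those with a Reeb end at $-\infty$ form exactly one free orbit of
Reeb rotation and $s$-translation. They satisfy $\ev_-=\ev_+$.
\end{enumerate}
\end{proposition}

Existence in (a) is not used until Section \ref{S:orient}.

\begin{proof}
\emph{Uniqueness.} Two cylinders with the same data have the same zeros on $\Gamma$
and the same winding at the ends. So they are $\tilde v$ and $e^{2\pi F}\tilde v$,
where $F$ is smooth on all of $\R\times S^1$ and has constant limits. By
\eqref{E:gauge}, $F_s+iF_t+af=0$ with $a=\int_0^1g'(b+\tau f)\,d\tau\ge0$. In (a) we
have $f_-=0$. In (b) we can arrange this by a unique translation of one cylinder.
Now apply Lemma \ref{L:key}.

\emph{Existence when $k_+=k_-=k$.} Here $w$ is constant and $\Gamma$ is empty. Take
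$(b(s),\gamma(t))$, where $\gamma$ is a $k$-fold Reeb orbit over $w$ and $b'=k-g(b)$.
The solution $b\equiv b_k$ gives (a), and the solutions $b<b_k$ give (b).

\emph{Existence when $k_+>k_-$.} By \eqref{E:balance}, $w^*E$ has a meromorphic section
$\tilde u$ with zeros of orders $k_-$ at $0$ and $m_j$ at $z_j$, and a pole of order
$k_+$ at $\infty$. Put
\[
\phi(s)=\tfrac1{2\pi}\log(e^{2\pi k_-s}+e^{2\pi k_+s}),\qquad \beta=r\circ\tilde u-\phi .
\]
Then $k_-\le\phi'\le k_+$, and $\beta$ is bounded above and tends to $-\infty$ only at
$\Gamma$. At the two ends, $\phi'$ and $\beta$ converge to constants $k_\pm$ and
$\beta_\pm$, with error $O(e^{-2\pi|s|})$. By \eqref{E:gauge}, the map
$e^{2\pi(F-\phi)}\tilde u$ solves Floer's equation if
\begin{equation}\label{E:scalar}
F_s+iF_t+g(\beta+f)=\phi'.
\end{equation}
For bounded $f$, the term $g(\beta+f)$ vanishes near $\Gamma$, so the equation has no
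singularity there. We first solve it with $g$ replaced by a smooth, bounded,
non-decreasing $g_0$ that equals $g$ on $(-\infty,b_{k_+}+1]$. Let $L=\sup g_0$.

Let $\G=1/(z-1)$ for $s>0$, and $\G=z/(z-1)$ for $s<0$. This kernel is integrable and
has mean zero in $t$. Writing a bar for the mean in $t$, Fourier series give
$(\partial_s+i\partial_t)(\G*G)=G-\bar G$ for bounded $G$. Given continuous real
functions $\psi(s,t)$ and $\eta(s)$ with $|\psi|\le L\|\G\|_{L^1}$, put
$G=g_0(\beta+\psi+\eta)$ and define
\[
\psi^{new}=-\re(\G*G),\qquad
\eta^{new}(s)=\int_0^\infty e^{-\tau}(\eta+\phi'-\bar G)(s-\tau)\,d\tau .
\]
There is a constant $C$ such that $\bar G=0$ where $\eta\le-C$, and $\bar G\ge k_+$
where $\eta\ge C$. Also $|\phi'-\bar G|\le L$. So $|\eta|\le C+L$ implies
$|\eta+\phi'-\bar G|\le C+L$, and our map preserves the convex set
\[
\{|\psi|\le L\|\G\|_{L^1},\ |\eta|\le C+L\}.
\]
It is continuous for locally uniform convergence, and its image is equicontinuous. The
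Schauder--Tychonoff theorem gives a fixed point. There $\eta'=\phi'-\bar G$, so
$F=\eta-\G*G$ is a bounded, uniformly continuous solution. It is smooth by elliptic
regularity.

On the end at $\pm\infty$, write $k=k_\pm$ and $f_1=f+\beta_\pm-b_k$. Applied to
$f_1+i\theta$, the identity \eqref{E:identity} reads
\[
\frac d{ds}\int(f_1^2-\theta^2)\,dt=-2\int f_1\big(g_0(b_k+f_1)-k\big)\,dt
+O(e^{-2\pi|s|}).
\]
Thus $f_1(g_0(b_k+f_1)-k)$ is integrable over the end. It is non-negative and uniformly
continuous, and vanishes only where $f_1=0$. Hence $f_1\to0$ uniformly. Then $G\to k$,
and $\theta=-\im(\G*G)\to0$. Derivatives converge by elliptic estimates, so
$e^{2\pi(F-\phi)}\tilde u$ has the required limits.

Finally, away from $\Gamma$ the function $b=\beta+f$ satisfies
\[
\Delta b+g_0'(b)b_s=\Delta(r\circ\tilde u)=w^*d\alpha(\partial_s,\partial_t)\ge0.
\]
The maximum principle gives $b\le b_{k_+}$. So $g_0(b)=g(b)$, and $F$ solves
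\eqref{E:scalar}.
\end{proof}

\section{Transversality}\label{S:trans}

\subsection{Statements of transversality results}\label{S:statements}

We use the usual Morse--Bott Fredholm set-up \cite{Bo}, in which solutions converge
exponentially to their limits. The linearized equation acts on $W^{1,\p}$ sections with
weight $e^{\delta|s|}$ on each cylindrical end. To these we add the asymptotically
constant sections that move the limit along $Y$, or along $\R\times Y$ if the limit is a
Reeb orbit. A curve is \emph{regular} if this operator is onto, a condition that does not
depend on $\p>2$ or on the small $\delta>0$.

We take $\p$ close to $2$ and $\delta=2\pi(1-2/\p)$. By a change of variables and
Hardy's inequality, a weighted $W^{1,\p}$ section plus an arbitrary constant is then
just a $W^{1,\p}$ section over the disc that fills in the puncture. Likewise, weighted
$L^\p$ one-forms are $L^\p$ one-forms on the disc.

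A cascade or chain is \emph{transverse} if its curves are regular and its linearized
incidence conditions are onto. The variables in these conditions are the curves, the
points $z_j$ and the positive lengths. For a chain, vanishing lengths are kept fixed.

\begin{proposition}\label{P:cascades}
For $J\in\J^{reg}$ and any admissible $H$, every simple cascade is transverse. For
$N\ge1$, the moduli space of simple cascades has dimension
\[
I+N+1+i(\widetilde p)-i(\widetilde q)\quad\text{from }\widetilde q_{k_-},\qquad
I+N+1+i(\widetilde p)\quad\text{from }x.
\]
In the monotone case, these are $|\widetilde p_{k_+}|-|\widetilde q_{k_-}|+N-1$ and
$|\widetilde p_k|-|x|+N$.
\end{proposition}

The set $\J^{reg}$ is defined by the next result.

\begin{proposition}\label{P:pearls}
The set $\J^{reg}$ of $J\in\J$ with the following properties is co-meagre, and so is its
image in the space of all $J_\Sigma$.
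\begin{enumerate}[(i)]
\item Simple spheres in $\Sigma$, and simple planes that meet $\V$, are regular.
\item Simple chains are transverse. Those with $P$ positive lengths form manifolds of
dimension $I+2+P$.
\item On simple spheres in $\Sigma$, the map $w\mapsto w(\infty)$ is transverse to each
$\A(q)\cap\D(p)$.
\end{enumerate}
Any two elements of $\J^{reg}$ are joined by a \emph{regular path}, meaning one for which
the parametrized versions of (i)--(iii) hold.
\end{proposition}

\subsection{The linearization at a Floer solution}

\begin{lemma}\label{L:linear}
A Floer cylinder $\tilde v$ is regular if its projection $w$ is. In this case
$\tilde v\mapsto(w,\Gamma)$ is a submersion of moduli spaces. Its fibres have dimension
$1$ if the end at $-\infty$ is Hamiltonian, and $2$ otherwise.
\end{lemma}
\begin{proof}
Consider the sequence $0\to\C\partial_r\to\tilde v^*T(\R\times Y)\to w^*T\Sigma\to0$. As
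$\pi_\Sigma$ is holomorphic and kills $X_H$, the linearized Floer operator induces on the
quotient the linearized Cauchy--Riemann operator of $w$. By \eqref{E:gauge}, it restricts
on the sub-bundle to
\[
DF=F_s+iF_t+af,\qquad a=g'(b)\ge0 .
\]
By the snake lemma, it suffices to show that $D$ is onto, with kernel of the stated
dimension. Since $a=0$ near $\Gamma$, we may fill in these punctures. The limits of $F$ lie
in $i\R$ at Hamiltonian ends, where $a$ has a positive limit, and in $\C$ at a Reeb end,
where $a=0$. By Lemma \ref{L:key}, $\ker D$ has dimension at most $1$, respectively $2$. It
remains to show that these numbers are the index.

After a compact perturbation, $a$ depends only on $s$ and is constant near each end. Then
$D$ splits into its restrictions to functions of $s$ and to functions of mean zero in $t$.
The first is $(f,\theta)\mapsto(f'+af,\theta')$. It is onto, and its kernel is spanned by
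$i$ and, in the Reeb case, by $e^{-\int a}$.

On functions of mean zero, the operator $F\mapsto iF_t+cf$ is invertible for every constant
$c$, because $f_t=0$ forces $f=0$ and then $\theta=0$. An operator on the cylinder with
invertible asymptotic operators is Fredholm for small $\delta$ \cite[Lecture 2]{Sa}. So we
may deform $a$ linearly to $0$ on the second summand without changing its index. The
resulting operator is inverted by convolution with $\G$, and has index $0$.
\end{proof}

\subsection{Transversality for chains of pearls}\label{S:pearls}

By our choice of weight, planes of multiplicity $k$ lie in the Banach manifold of
$W^{1,\p}_{loc}$ maps $u\colon\C\to W$ for which $\sigma=z^{-k}\cdot u$ extends over
$\infty$ as a $W^{1,\p}$ map to $\R\times Y$; compare \eqref{E:plane}. Since
$\bar\partial u=z^k\cdot\bar\partial\sigma$, the linearization is an ordinary
Cauchy--Riemann operator on the bundle $T_u\to S^2$ obtained by gluing $u^*TW$ to
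$\sigma^*T(\R\times Y)$. Near $\infty$ we have $T_u=\C\partial_r\oplus T\Sigma$, and
$\partial_r$ vanishes to order $k$ as a section of the normal summand of $u^*TX$. Hence
$c_1(T_u)=\mu(u)$, and the index is $2n+2\mu(u)$.

\begin{lemma}\label{L:universal}
Consider the non-constant spheres and the planes of a simple chain, and finitely many points
on their domains. If $J$ is allowed to vary, the linearized equation is onto, even on
sections that vanish at these points. In particular, it has solutions with arbitrary
prescribed values at these points.
\end{lemma}
\begin{proof}
The range is closed by (F2). Suppose that $\zeta$ annihilates it. Away from the chosen
points, $\zeta$ solves the adjoint equation on each curve. By (F1), each plane $u$ has an
open set of injective points that map to $\V$ and miss the other planes. At such a point,
the term $\dot J\,du\circ j$ takes arbitrary values \cite[Lemma 3.2.2]{MS}. A variation
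$\dot J$ supported near its image affects no other curve, and in particular no sphere in
$\Sigma$. So $\zeta$ vanishes on an open subset of each plane, hence on all of it. Every
variation of $J_\Sigma$ extends to a variation of $J$, and the same argument now shows that
$\zeta$ vanishes on the spheres.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pearls}]
There are countably many types of chains, so by (F3) we may let $J$ vary. Then (i) and (iii)
follow from Lemma \ref{L:universal}. Constant spheres are always regular.

For (ii), we solve the linearized incidence conditions with an arbitrary right-hand side. By
Lemma \ref{L:universal}, we may prescribe the variation of $w_i$ at both $0$ and $\infty$ if
$w_i$ is non-constant, and at either one if it is constant. The condition at a junction can be
solved for the variation on either side, because $d\varphi^{l}$ is invertible.

If some $w_m$ is non-constant, solve the conditions one at a time, working from both ends of
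the chain towards $w_m$. If all $w_i$ are constant, work from $q$ towards $p$. This solves
every condition but the last, and leaves free a vector tangent to $\A(q)$. The last condition
is then solvable because $\A(q)$ is transverse to $\D(p)$. In both cases, prescribe the
variation $0$ at the marked points of non-constant spheres, and solve the augmentation
conditions by prescribing the variations of the $U_j(\infty)$.

Each sphere contributes $2n-2+2\mu(w_i)$ to the dimension, and $u_0$ contributes
$2n+2\mu(u_0)$. Each junction subtracts $2n-2$, and each positive length adds $1$. Each marked
point adds $2$, and its plane adds $(2n+2\mu(U_j)-4)-(2n-2)$. Subtracting the codimensions of
the two end constraints gives $I+2+P$.

Finally, $J\mapsto J_\Sigma$ is a continuous open surjection of Polish spaces, so it takes
co-meagre sets to co-meagre sets.
\end{proof}

\subsection{Proof of Proposition \ref{P:cascades}}

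For $N=0$ this is the Morse--Smale condition, so let $N\ge1$. The cylinders are regular by
Lemma \ref{L:linear}. Let $\Lambda$ be the linearized incidence map of the cascade, and
$\bar\Lambda$ that of its projection. The latter is onto, and every variation of the
projection lifts. It therefore suffices to show that the image of $\Lambda$ contains the kernel
of the projection from the target of $\Lambda$ to that of $\bar\Lambda$.

By Lemma \ref{L:morse}, this kernel is spanned by vectors $R_0,\dots,R_N$. Here $R_0$ is the
Reeb vector in the condition on $\ev_-\tilde v_1$, and $R_i$ is the Reeb vector in the condition
on $\ev_+\tilde v_i$. They are independent, except that $R_0=0$ for a cascade from
$\widecheck q$, and $R_N=0$ for a cascade to $\widehat p$.

The flow preserves the fibres. So $\Lambda$ takes the Reeb rotation of $\tilde v_i$ to a
combination of $R_{i-1}$ and $R_i$ with non-zero coefficients, and we only need to obtain $R_0$.
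For a cascade from $x$, rotate the domain of $u_0$. Otherwise $\tilde v_1$ has $k_+>k_-$, by
Proposition \ref{P:lift}(a). Its domain rotation minus $k_+$ times its Reeb rotation then maps to
$(k_--k_+)R_0$. None of these rotations changes $u_0(0)$ or a point of $\Sigma$ that enters the
conditions. Thus $\Lambda$ is onto.

The projected chain moves in dimension $I+N+1$. Lifting the cylinders adds $N$, or $N+1$ for a
cascade from $x$. The number of non-zero $R_i$ is $N+i(\widetilde q)-i(\widetilde p)$, or
$N+1-i(\widetilde p)$. This gives the dimensions, and \eqref{E:degree} gives the last claim.
\qed

\section{Monotonicity and the differential}\label{S:mono}

From now on we assume the hypothesis of Theorem \ref{T3}. Every non-constant holomorphic sphere in
$X$ then has $\mu\ge1$.

\subsection{Index inequalities}

Consider an unaugmented chain, not necessarily simple, and an integer $\mu\ge1$ that is at least the
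total $\mu$ of its curves. Compute $I$ from \eqref{E:I} using this integer. The surplus will account
for augmentation planes or for bubbles. Call the chain \emph{minimal} if either
\begin{enumerate}[(A)]
\item it has exactly one non-constant curve, which is simple and carries all of $\mu$; or
\item all its curves are constant, and $\mu=1$.
\end{enumerate}

\begin{lemma}\label{L:index}
Let $J\in\J^{reg}$. Then $I\ge0$. If the chain is not minimal, then $I\ge1$, and $I\ge2$ if moreover
all its lengths vanish. If $J$ only belongs to a regular path, these bounds hold after subtracting $1$.
\end{lemma}
\begin{proof}
Regard $0$ and $\infty$ as the entry and exit points of each curve, and simplify the chain in three
steps.
\begin{itemize}
\item Replace each multiple cover by its underlying simple curve. For $u_0$, this is again a plane,
and it meets $\V$ at its entry point.
\item While two non-constant spheres have the same image, replace the whole stretch from the first to
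the second by one copy, entered as the first was and left as the second was.
\item Delete the constant spheres and those whose entry and exit points coincide, and concatenate the
adjacent flow lines.
\end{itemize}
After reparametrization, we have a simple chain with the same ends. Say it has $c$ curves, all
non-constant, with total $\mu'\le\mu$, and $P$ positive lengths.

If $c=0$, then $\A(q)$ meets $\D(p)$, so $M(p)\ge M(q)$ and $I\ge2\mu-2$. This is at least $2$ unless
$\mu=1$. When $\mu=1$ there were no covers or repeated spheres, so the original chain is of type (B).

If $c\ge1$, then $(\C^*)^c$ acts freely on the moduli space of the new chain, which must therefore have
dimension at least $2c$. By Proposition \ref{P:pearls},
\[
I\ge2(\mu-\mu')+2(c-1)-P .
\]
Here $P\le c-1$, and $P=0$ if the original lengths vanish. This gives the bounds, because $c=1$ and
$\mu'=\mu$ hold together only in case (A). Along a path, the dimension is larger by one.
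\end{proof}

\begin{lemma}\label{L:avoid}
Let $J\in\J^{reg}$ and $M(p)-M(q)\le1$. No holomorphic sphere in $X\setminus\V$ with $\mu=1$ meets
$\A(q)\cap\D(p)\subset\Sigma$. The same holds along a regular path if $M(p)-M(q)\le0$.
\end{lemma}
\begin{proof}
Such a sphere would project to a sphere $w$ in $\Sigma$ through the same point. It has $\mu(w)=1$, so
it is simple. By Proposition \ref{P:pearls}(iii), the spheres with $\mu=1$ and
$w(\infty)\in\A(q)\cap\D(p)$ form a manifold of dimension $2+M(p)-M(q)$, or one more along a path.
This is at most $3$, but the $4$-dimensional group $\Aut(\C)$ acts on it freely.
\end{proof}

\begin{proposition}\label{P:types}
Let $J\in\J^{reg}$. A cascade with $N\ge1$ whose ends differ in degree by $1$ is simple, has $N=1$ and
$I=0$, and ends at some $\widecheck p_k$. It is of one of the following types.
\begin{enumerate}
\item It starts at $\widehat q_{k-j}$, has no punctures, and projects to a simple sphere $w$ with
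$\ell(w)=j$.
\item It starts at $\widehat p_{k-j}$, projects to the constant $p$, and has one augmentation plane $U$,
with $\mu(U)=1$ and $\ell(U)=j$.
\item It starts at $x$, has no punctures and projects to a constant in $\Sigma$. The plane $u_0$ has
$\ell(u_0)=k$, $u_0(0)\in\A(x)$ and $\ev_+u_0\in\D(\widecheck p)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{L:index} to the projected chain, counting its augmentation planes as surplus. By
\eqref{E:degree}, the bound $I\ge0$ forces $I=0$ and $\widetilde p=\widecheck p$, as well as
$\widetilde q=\widehat q$ for a cascade from $\widetilde q$. Since $I=0$, the chain is minimal.

Type (A) has no augmentation planes, and gives (1) or (3). In type (B) we have $M(p)=M(q)$, so $p=q$, and
there is one augmentation plane. It has $\mu=1$, so it is simple, and it meets $\V$ by Lemma \ref{L:avoid}.
In every case, a further cylinder would have $k_+=k_-$, and would be trivial by Proposition \ref{P:lift}(a).
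\end{proof}

\subsection{Compactness}

The projections of these cascades lie in two kinds of moduli spaces.
\begin{itemize}
\item Let $Q_j$ be the space of simple spheres in $\Sigma$ with $\ell=j$, modulo $\C^*$, with the map
$\ev=(w(0),w(\infty))$ to $\Sigma\times\Sigma$. If $\kappa j=1$, we add to $Q_j$, as further components, the
planes with $\ell=j$ that meet $\V$, modulo $\Aut(\C)$. On these we put $\ev=(U(\infty),U(\infty))$.
\item Let $Q'_k$ be the space of simple planes with $\ell=k$ that meet $\V$, modulo $\C^*$, with the map
$\ev=(u(0),u(\infty))$ to $W\times\Sigma$.
\end{itemize}
Both are manifolds of even dimension. We call the sets $\A(q)\times\D(p)$ and $\A(x)\times\D(p)$ \emph{cells}.
By Proposition \ref{P:pearls}, $\ev$ is transverse to every cell. The preimage of a cell has dimension $I$,
computed with $\mu=\kappa j$ or $\kappa k$. By the Morse--Smale condition, the closure of a cell meets no other
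cell of the same or smaller codimension. So the cells with $I$ below any given bound have compact union.

In a stable map with a marked point $\infty$, the \emph{exit} of a component is its special point in the
direction of $\infty$.

\begin{lemma}\label{L:limit}
In a Gromov limit in $X$ of planes $u_\nu$, with $\infty$ as a marked point, a component that is not contained
in $\Sigma$ can meet $\Sigma$ only at its exit.
\end{lemma}
\begin{proof}
Suppose it meets $\Sigma$ at another point, where it is then a section of $E$ with a pole. The primitive
$\chi(r)\alpha$ of $\omega$ has negative integral over the boundary of a small disc around that point. For
large $\nu$, the corresponding disc in the domain of $u_\nu$ does not contain $\infty$, so it maps to $W$. By
Stokes' theorem it has negative area, which is impossible.
\end{proof}

\begin{proposition}\label{P:compact}
For $J\in\J^{reg}$, the preimage in $Q_j$ or $Q'_k$ of the cells with $I\le1$ is compact. For a regular path,
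the preimage of the cells with $I\le0$ in the parametrized space is compact.
\end{proposition}
\begin{proof}
The two cases are proved in the same way. Take a sequence in the preimage, and pass to a Gromov limit.

Suppose first that the sequence consists of planes in $Q_j$. Since $\mu=1$ and there is only one marked point,
the limit has a single component. By Lemma \ref{L:avoid} it meets $\V$, and by Lemma \ref{L:limit} it is a
plane. So it lies in $Q_j$.

Otherwise, consider the path of components from the marked point $0$ to the marked point $\infty$. For spheres
in $\Sigma$, this is a chain whose lengths vanish. For $Q'_k$, the point $0$ maps into $\V$, and we discard any
initial constant components. The next component meets $\Sigma$ because $W$ is exact. By Lemma \ref{L:limit}, it
is a plane and all later components lie in $\Sigma$. So again we have a chain whose lengths vanish.

Count the components off the path as surplus. By Lemma \ref{L:index}, the chain is minimal. In type (B), its
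image is a point of $\A(q)\cap\D(p)$ on a sphere with $\mu=1$, and $M(p)-M(q)=I$. This contradicts Lemma
\ref{L:avoid}. In type (A), the limit has only one non-constant component, which is simple and lies on the path.
Stability leaves no room for constant components, so the limit lies in $Q_j$ or $Q'_k$.
\end{proof}

\section{Orientations and invariance}\label{S:orient}

\subsection{A calculation of signs}

Orient $\Sigma$ and $W$ symplectically, and $Y$ by $TY=T\Sigma\oplus\R R$. On each of these manifolds $S$, orient
the descending manifolds, and orient the ascending ones by $T_p\D(p)\oplus T_p\A(p)=T_pS$. Coorient each of
$\A(p)$ and $\D(p)$ by the other. In the Morse complex $(C(S),d)$, the coefficient $\langle dp,q\rangle$ is the
intersection number of $\A(q)$ with the boundary of a small disc around $p$ in $\D(p)$.

On $Y$, we orient $\D(\widecheck p)$ as $\D(p)$, and $\D(\widehat p)$ as $\R R\oplus T\D(p)$. Then
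\begin{equation}\label{E:gysin}
d\widehat p=-\widehat{dp},\qquad d\widecheck p=\widecheck{dp}+\widehat{\varepsilon p}
\end{equation}
for some linear map $\varepsilon$ on $C(\Sigma)$ of degree $-2$. Indeed, let $M(p)=M(q)+1$. By Lemma
\ref{L:morse}, a flow line from $q$ to $p$ has one lift ending at $\widecheck p$ and one starting at $\widehat q$.
Their other ends are $\widecheck q$ and $\widehat p$, because $\widehat q$ and $\widecheck p$ have the same index.
The minus sign comes from moving the outward normal past $R$. The two flow lines in each fibre cancel, and the only
other pairs of consecutive indices are those recorded by $\varepsilon$.

In $\partial$, we count gradient lines in $Y$ as in $d$, and those in $W$ as in $-d$. This sign reflects the degree
shifts $1-n$ and $-n$.

The spaces $Q_j$ and $Q'_k$ carry their complex orientations. In Cases (1) and (2), we orient the space of Floer
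cylinders, with their augmentation planes, by the Reeb rotation followed by the complex orientation of the space of
projections. We divide by translations with $-\partial_s$ placed first, as for gradient lines. The quotient is then
oriented by $(R,\partial_t,TQ_j)$. In Case (3), by Proposition \ref{P:lift}(b), the pairs $(u_0,\tilde v_1)$ with
matching ends form, modulo translations, a circle bundle over $Q'_k$. We orient it by $(\partial_t,TQ'_k)$. The sign
of a cascade is its intersection sign with $\A(\widehat q)\times\D(\widecheck p)$ or $\A(x)\times\D(\widecheck p)$.

The complex and Reeb orientations used here are those of \cite[Section 7]{DL1}. That paper orders the factors in the
constraints differently, which can change a count by a sign depending only on $n$, the type and the Morse indices.
Theorem \ref{T3} refers to the convention just given.

Let $S$ be $\Sigma$ or $W$, and let $Q$ be an oriented manifold with a map to $S\times\Sigma$. Define
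$\Phi_Q\colon C(\Sigma)\to C(S)$ by letting $\langle\Phi_Qp,q\rangle$ be the intersection number of $Q$ with
$\A(q)\times\D(p)$ when this cell has codimension $\dim Q$, and $0$ otherwise. For $\Phi_j=\Phi_{Q_j}$ and
$\Phi'_k=\Phi_{Q'_k}$, these numbers are finite by Proposition \ref{P:compact}.

\begin{proposition}\label{P:formula}
For $J\in\J^{reg}$ and any admissible $H$, the counts defining $\partial$ are finite, and
\[
\partial x=-dx,\qquad\partial\widehat p_k=(d\widehat p)_k,\qquad
\partial\widecheck p_k=(d\widecheck p)_k+\sum_{0<j<k}j\,(\widehat{\Phi_jp})_{k-j}+k\,\Phi'_kp .
\]
\end{proposition}
\begin{proof}
We count the cascades of Proposition \ref{P:types}. Fix a point of $Q_j$ that maps to a cell $\A(q)\times\D(p)$ with
$I=0$. By Proposition \ref{P:lift}(a), the Floer cylinders above it with $(k_-,k_+)=(k-j,k)$ form, modulo translation,
one free orbit of the torus of Reeb and domain rotations. The map $(\ev_-,\ev_+)$ takes this torus to a product of two
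fibres, with derivative
\[
R\mapsto(R,R),\qquad \partial_t\mapsto(k_-R,k_+R).
\]
So it is an orientation-preserving covering of degree $k_+-k_-=j$. By Lemma \ref{L:morse},
$\A(\widehat q)\times\D(\widecheck p)$ meets the product of fibres in one point. Hence there are exactly $j$ cascades.
The normal space of $\A(\widehat q)\times\D(\widecheck p)$ is oriented as $\R R\oplus\mathcal N\oplus\R R$, where
$\mathcal N$ is the normal space of the cell. Since $\dim\mathcal N=\dim Q_j$ is even, all $j$ cascades have the sign of
the given point of $Q_j$.

In Case (3), the circle above a point of $Q'_k$ covers a fibre $k$ times, and the normal space is
$\mathcal N\oplus\R R$. The same argument gives $k$ cascades, each with the sign of that point.
\end{proof}

\subsection{The differential and its invariance}

\begin{lemma}\label{L:cells}
Let $Q$ be an oriented $m$-manifold with boundary, and let $\ev\colon Q\to S\times\Sigma$ and $\ev|_{\partial Q}$ be
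transverse to all cells. Suppose that the preimage of the cells of codimension at least $m-1$ is compact. Then
\[
\Phi_{\partial Q}=d\Phi_Q-(-1)^m\Phi_Qd .
\]
\end{lemma}
\begin{proof}
Let $O_j$ be the open complement of the cells of codimension greater than $j$. The cells of codimension $j$ are closed
in $O_j$. By the Thom isomorphism, intersection numbers identify $H_j(O_j,O_{j-1})$ with the free abelian group on them.
The generator $[q,p]$ is represented by a product of small discs $D_q\subset\D(q)$ and $D^p\subset\A(p)$. We identify
it with the linear map that sends $p$ to $q$ and the other critical points to $0$.

Along a flow line from $p$ to $p'$ that contributes $\epsilon$ to $\langle dp',p\rangle$, we have
$T\D(p')=\epsilon\,(-Z)\oplus\mathcal N\A(p)$, where $\mathcal N$ denotes the oriented normal space. Comparing
\[
T\D(p')\oplus\mathcal N\D(p')=T\Sigma=\mathcal N\A(p)\oplus T\A(p)
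\]
shows that this line contributes $-(-1)^{M(p)}\epsilon$ to the intersection of $\partial D^p$ with $\D(p')$. Since
$j\equiv\dim D_q+M(p)\pmod 2$, the boundary map to $H_{j-1}(O_{j-1},O_{j-2})$ is
\[
[q,p]\longmapsto d\circ[q,p]-(-1)^j[q,p]\circ d .
\]

Choose a compact neighbourhood $Q_0\subset Q$ of the given compact preimage that is a manifold with corners. By
transversality, $\ev$ maps $Q_0$ to $O_m$ and $Q_0\cap\partial Q$ to $O_{m-1}$. It maps the rest of $\partial Q_0$ to
$O_{m-2}$. So $Q_0$ represents $\Phi_Q$ in $H_m(O_m,O_{m-1})$, and its boundary represents $\Phi_{\partial Q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Propositions \ref{P:types} and \ref{P:cascades} give the list of cascades and their transversality. Proposition
\ref{P:formula} gives finiteness, and a formula for $\partial$ that does not involve $H$.

Write $\partial=\partial_0+\Theta$, where $\partial_0$ counts gradient lines. Let $C'$ be the span of the generators
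$\widehat p_k$ and $x$. Then $\partial_0$ preserves $C'$, while $\Theta$ takes values in $C'$ and vanishes on it. In
particular $\Theta^2=0$. By Proposition \ref{P:compact} and Lemma \ref{L:cells}, the maps $\Phi_j$ and $\Phi'_k$ commute
with $d$. With \eqref{E:gysin}, this gives $\partial_0\Theta+\Theta\partial_0=0$. Hence $\partial^2=0$.

Now join $J^0,J^1\in\J^{reg}$ by a regular path. The parametrized versions of $Q_j$ and $Q'_k$ are oriented cobordisms of
odd dimension. By Proposition \ref{P:compact} and Lemma \ref{L:cells}, they define maps $\Psi_j$ and $\Psi'_k$ with
\[
\Phi_j^1-\Phi_j^0=d\Psi_j+\Psi_jd,\qquad \Phi'^{\,1}_k-\Phi'^{\,0}_k=d\Psi'_k+\Psi'_kd .
\]
Define a map $\Psi$ of degree $0$ on $SC_*$ by $\Psi|_{C'}=0$ and
\[
\Psi\widecheck p_k=\sum_{0<j<k}j\,(\widehat{\Psi_jp})_{k-j}+k\,\Psi'_kp .
\]
By \eqref{E:gysin}, $\Theta^1-\Theta^0=\Psi\partial_0-\partial_0\Psi$. Moreover, any composition of two of $\Psi$,
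$\Theta^0$ and $\Theta^1$ vanishes. Therefore
\[
(\partial_0+\Theta^1)(1+\Psi)=(1+\Psi)(\partial_0+\Theta^0),
\]
and $1+\Psi$ is an isomorphism between the complexes for $J^0$ and $J^1$, with inverse $1-\Psi$.
\end{proof}

\begin{thebibliography}{BKK}

\bibitem[AS]{AS} M.~Abouzaid and P.~Seidel, \emph{An open string analogue of Viterbo functoriality},
Geom. Topol. \textbf{14} (2010).

\bibitem[BKK]{BKK} J.~Bae, J.~Kang and S.~Kim, \emph{Rabinowitz Floer homology for prequantization
bundles and Floer Gysin sequence}, Math. Ann. (2024), arXiv:2311.17866.

\bibitem[BC]{BC} P.~Biran and O.~Cornea, \emph{Rigidity and uniruling for Lagrangian submanifolds},
Geom. Topol. \textbf{13} (2009).

\bibitem[Bo]{Bo} F.~Bourgeois, \emph{A Morse--Bott approach to contact homology}, Ph.D. thesis,
Stanford University, 2002.

\bibitem[BO]{BO} F.~Bourgeois and A.~Oancea, \emph{An exact sequence for contact- and symplectic
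homology}, Invent. Math. \textbf{175} (2009).

\bibitem[CM]{CM} K.~Cieliebak and K.~Mohnke, \emph{Symplectic hypersurfaces and transversality in
Gromov--Witten theory}, J. Symplectic Geom. \textbf{5} (2007).

\bibitem[DL1]{DL1} L.~Diogo and S.~T.~Lisi, \emph{Morse--Bott split symplectic homology},
J. Fixed Point Theory Appl. \textbf{21} (2019), arXiv:1804.08013.

\bibitem[DL2]{DL2} L.~Diogo and S.~T.~Lisi, \emph{Symplectic homology of complements of smooth
divisors}, J. Topol. \textbf{12} (2019), arXiv:1804.08014.

\bibitem[FT]{FT} M.~Farajzadeh-Tehrani, \emph{Deformation theory of log pseudo-holomorphic curves and
logarithmic Ruan--Tian perturbations}, arXiv:1910.05201.

\bibitem[JK]{JK} H.~Jo and J.~Kang, \emph{Biran decomposition and relative symplectic cohomology},
arXiv:2610.01334.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology},
2nd ed., Amer. Math. Soc., 2012.

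\bibitem[Sa]{Sa} D.~Salamon, \emph{Lectures on Floer homology}, in: Symplectic geometry and topology,
IAS/Park City Math. Ser. \textbf{7}, Amer. Math. Soc., 1999.

\bibitem[Sc]{Sc} M.~Schwarz, \emph{Equivalences for Morse homology}, Contemp. Math. \textbf{246}
(1999), arXiv:math/9905152.

\bibitem[We]{We} C.~Wendl, \emph{Automatic transversality and orbifolds of punctured holomorphic curves
in dimension four}, Comment. Math. Helv. \textbf{85} (2010).

\end{thebibliography}

\end{document}
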